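\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ax}[1]{\textup{\textsf{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RCAo}{\ax{RCA}_0^\omega}
\newcommand{\ACAo}{\ax{ACA}_0^\omega}
\newcommand{\PCA}[1]{\Pi^1_{#1}\ax{-CA}_0}
\newcommand{\PCAo}[1]{\Pi^1_{#1}\ax{-CA}_0^\omega}
\newcommand{\Zo}{\ax{Z}_2^\omega}
\newcommand{\ZO}{\ax{Z}_2^\Omega}
\newcommand{\ZAC}{\ax{Z}_2^{+}}
\newcommand{\QFAC}{\ax{QF-AC}}
\newcommand{\IND}{\ax{IND}}
\newcommand{\HBU}{\ax{HBU}}
\newcommand{\WHBU}{\ax{WHBU}}
\newcommand{\BCT}{\ax{BCT}}
\newcommand{\NIN}{\ax{NIN}}
\newcommand{\ND}{\ax{ND}}
\newcommand{\CH}{\ax{CH}}
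\newcommand{\BOOT}{\ax{BOOT}}
\newcommand{\LIND}{\ax{LIND}_4}
\newcommand{\cocode}{\ax{cocode}_0}
\newcommand{\non}{\mathrm{non}(\mathrm{null})}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{On the exact strength of the Cousin lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normann and Sanders showed that the \emph{Cousin lemma} is provable from Kleene's quantifier $\exists^3$, but not from the type two functionals that decide $\Pi^1_k$-formulas. We sharpen both halves of this theorem. First, given the Suslin functional and quantifier-free choice for reals, the Cousin lemma is \emph{equivalent} to a comprehension axiom, Feferman's projection principle; countable choice does not suffice for this equivalence. Secondly, the Cousin lemma remains unprovable if one adds to all the above type two functionals full induction, quantifier-free choice in \emph{all} finite types, the Vitali covering principle, and the Baire category theorem. This proves a conjecture of Normann and Sanders in a strong form. We in fact determine all propositional relations between the theorems of Cousin, Vitali, and Baire and the uncountability of $\R$. In our models, the last three hold exactly when a given cardinal is at least $\non$, $\bb$, and $\aleph_1$, respectively.
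\end{abstract}

\maketitle

\section{Introduction}
\subsection{The price of compactness}
Assign to every point of $[0,1]$ an open interval centred at that point. The \emph{Cousin lemma}, abbreviated $\HBU$, says that finitely many of these intervals cover $[0,1]$. Normann and Sanders located this statement in Kohlenbach's higher-order Reverse Mathematics as follows (\cite[Theorem 3.1]{NS}):
\begin{equation}\label{old}
\ZO+\QFAC^{0,1}\vdash\HBU,\qquad\text{while}\qquad \PCAo{k}\nvdash\HBU\ \text{ for all }k.
\end{equation}
Here $\ZO$ is based on Kleene's type three quantifier $\exists^3$, and $\PCAo{k}$ on a type two functional deciding $\Pi^1_k$-formulas. The union of the latter systems is $\Zo$. All definitions are in Section~\ref{prelim}.

\smallskip

Each half of \eqref{old} raises a question. Which part of $\exists^3$ does the Cousin lemma really need? And how much can be added to $\Zo$ without proving it? For the second question there are two natural things to add: the Axiom of Choice, and the basic theorems of \emph{measure and category}, which are themselves beyond $\Zo$.

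\subsection{Motivations and earlier work}
We describe what is known about these questions.

\smallskip

First of all, the upper bound in \eqref{old} has been lowered. Choice is not needed (\cite{NSpin}), and Sanders derived $\HBU$ from the comprehension axiom $\BOOT$, a version of Feferman's projection principle (\cite[Theorem 4.21]{plato}). Sanders and Taranovsky relate $\HBU$ to numerical choice (\cite{ST}). In the other direction, Normann showed that any realiser for $\HBU$, together with the Suslin functional, computes non-monotone inductive definitions and a realiser for the Lindel\"of lemma for Baire space (\cite[Theorem 1]{Nor}). A nonstandard version of this combination reaches the level of $\PCA{2}$ (\cite{NScomp}).

\smallskip

Secondly, the lower bound in \eqref{old} already holds for $\NIN$, the statement that there is no injection from $[0,1]$ to $\N$ (\cite{NSR}). The strongest result of this kind that we know of is from 2026: the system $\Zo+\bigcup_\sigma\QFAC^{\sigma,1}$ does not prove $\NIN$ (\cite[\S2.2]{NSAC}). The proof uses Gandy selection. Its authors point out that it does not extend to $\QFAC^{\sigma,\tau}$ for higher $\tau$.

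\smallskip

Thirdly, a model in which $\NIN$ fails also refutes the Vitali covering principle $\WHBU$ and the Baire category theorem $\BCT$. Such models therefore cannot separate the Cousin lemma from measure or category. Normann and Sanders separated $\WHBU$ from $\HBU$ at the level of $\Pi^1_1$-comprehension (\cite[Theorem 4.21]{NSvit}). In the same paper they \emph{conjecture} that $\Zo+\WHBU$ does not prove $\HBU$.

\subsection{Overview of main results}
Our first theorem replaces the upper bound in \eqref{old} by an equivalence. The principle $\cocode$ says that countable sets of reals can be enumerated, and $\LIND$ is the Lindel\"of lemma for Baire space.

\begin{thm}\label{A}\
\begin{enumerate}
\item[(a)] $\PCAo{1}$ proves $\cocode\to\HBU$, $\HBU\leftrightarrow\LIND$, and $\HBU\to\BCT$.
\item[(b)] $\PCAo{1}+\QFAC^{1,1}$ proves $\HBU\leftrightarrow\cocode\leftrightarrow\BOOT$.
\item[(c)] $\Zo+\IND+\QFAC^{0,1}+\HBU$ proves neither $\cocode$ nor $\BOOT$.
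\end{enumerate}
\end{thm}

Our second theorem strengthens the lower bound. We put
\[
\ZAC\equiv\Zo+\IND+\QFAC,
\]
where $\IND$ is induction for all formulas and $\QFAC$ is $\QFAC^{\sigma,\tau}$ for \emph{all} finite types $\sigma,\tau$.

\begin{thm}\label{B}\
\begin{enumerate}
\item[(a)] $\ZAC+\WHBU+\BCT$ does not prove $\HBU$.
\item[(b)] $\ZAC$ does not prove $\NIN$, even if all true $\Sigma^2_1$-sentences are added.
\item[(c)] A propositional combination of $\HBU$, $\WHBU$, $\BCT$, and $\NIN$ is provable in $\ZAC$ if and only if it follows tautologically from
\begin{equation}\label{diamond}
\HBU\to\WHBU\to\NIN\qquad\text{and}\qquad\HBU\to\BCT\to\NIN.
\end{equation}
In that case it is already provable in $\PCAo{1}$.
\end{enumerate}
\end{thm}

Item (a) proves the above conjecture. Item (b) removes the restriction on types from \cite{NSAC}; since $\NIN$ is itself a true $\Pi^2_1$-sentence, one cannot replace $\Sigma^2_1$ by $\Pi^2_1$. Theorem~\ref{B} rests on a single construction, which ties these principles to cardinal characteristics of the continuum.

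\begin{thm}\label{C}
For every infinite cardinal $\kappa<\cc$ there is an $\omega$-model $\TT_\kappa$ of $\ZAC+\neg\HBU$ such that
\begin{align*}
\TT_\kappa\models\NIN&\iff\kappa\geq\aleph_1,\\
\TT_\kappa\models\WHBU&\iff\kappa\geq\non,\\
\TT_\kappa\models\BCT&\iff\kappa\geq\bb.
\end{align*}
\end{thm}

For Theorem~\ref{B}(a) we work in a universe where the continuum hypothesis fails. There is a reason for this: given the continuum hypothesis, $\NIN$ and $\HBU$ are equivalent (Corollary~\ref{ch}). The theorems themselves are proved in $\ax{ZFC}$.

\section{Preliminaries}\label{prelim}
\subsection{Higher-order arithmetic}
We use Kohlenbach's base theory $\RCAo$ (\cite{Koh}), with the notation of \cite[\S2]{NS}. Besides the basic axioms of arithmetic, it has the combinators, the recursor $\mathbf R_0$, extensionality in all types, quantifier-free induction, and $\QFAC^{1,0}$. Here $\QFAC^{\sigma,\tau}$ is the schema
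\[
(\forall x^\sigma)(\exists y^\tau)A(x,y)\to(\exists F^{\sigma\to\tau})(\forall x^\sigma)A(x,F(x))
\]
for quantifier-free $A$ with arbitrary parameters.

The system $\ACAo$ adds Feferman's search operator $\mu^2$. In this system, a formula with only number quantifiers is equivalent to a quantifier-free one; we use this without mention. The system $\PCAo{k}$ adds a functional $S_k^2$ deciding $\Sigma^1_k$-formulas. The \emph{Suslin functional} $S_1^2$ decides whether a linear order on a subset of $\N$ is a well-order, and it yields the leftmost path of any tree on $\N$ that has a path.

A $\Sigma^2_1$-sentence has the form $(\exists F^2)\varphi(F)$, where $\varphi$ is a formula of second-order arithmetic in which $F$ may be applied to function variables.

\subsection{The principles}
Sets of reals are given by characteristic functions, and open sets come with no further data. For $\Psi:\R\to\R^+$, put $I_x^\Psi:=(x-\Psi(x),x+\Psi(x))$. We write $\overline fn$ for the first $n$ values of $f$ and $[s]$ for the set of infinite extensions of $s$.

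\begin{defi}\
\begin{itemize}
\item $\HBU$: for every $\Psi:\R\to\R^+$ there are $y_0,\dots,y_k\in[0,1]$ such that $[0,1]\subseteq\bigcup_{i\leq k}I^\Psi_{y_i}$.
\item $\WHBU$: for every such $\Psi$ and $\varepsilon>0$ there are $y_0,\dots,y_k\in[0,1]$ such that $[0,1]\cap\bigcup_{i\leq k}I^\Psi_{y_i}$ has length greater than $1-\varepsilon$.
\item $\BCT$: every sequence of dense open subsets of $[0,1]$ has a common point.
\item $\NIN$: there is no injection from $[0,1]$ to $\N$.
\item $\LIND$: for every $G^2$ there is a sequence $(f_k)_{k\in\N}$ with $\N^\N=\bigcup_k[\overline{f_k}G(f_k)]$.
\item $\cocode$: if $A\subseteq2^\N$ and some $\nu:2^\N\to\N$ is injective on $A$, then some sequence includes all elements of $A$.
\item $\BOOT$: $(\forall Z)(\exists X\subseteq\N)(\forall n)[n\in X\leftrightarrow(\exists f^1)(Z(f,n)=0)]$.
\end{itemize}
\end{defi}

Over $\ACAo$, it does not matter whether $\cocode$ and $\NIN$ are stated for $2^\N$ or for $[0,1]$. Likewise, $\HBU$ is equivalent over $\ACAo$ to its version $\HBU_C$ for Cantor space: for every $G:2^\N\to\N$, finitely many of the sets $[\overline zG(z)]$ cover $2^\N$. The translation in the proof of \cite[Theorem 3.3]{NS} shows this and uses no choice.

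Three of the implications in \eqref{diamond} are known and easy in $\ACAo$ (\cite{NSR}). The implication $\HBU\to\WHBU$ is trivial. If $Y:[0,1]\to\N$ is injective, then $\Psi(x):=2^{-Y(x)-3}$ refutes $\WHBU$, and the sets $\{x:Y(x)\neq n\}$ refute $\BCT$.

\subsection{Cardinal characteristics}
As usual, $\cc=2^{\aleph_0}$, $\non$ is the least size of a set of reals that is not Lebesgue null, and $\bb$ is the least size of a subset of $\N^\N$ that is not covered by countably many compact subsets of $\N^\N$. We need the following standard facts.

\begin{lem}\label{bfacts}\
\begin{enumerate}
\item[(a)] A subset of size less than $\bb$ of a Polish space is covered by countably many compact subsets of that space.
\item[(b)] Every dense $G_\delta$ subset of $\mathbb I:=[0,1]\setminus\Q$ has a subset of size $\bb$ that is not covered by countably many compact subsets of $\mathbb I$.
\end{enumerate}
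\end{lem}
\begin{proof}
For (a), a non-empty Polish space is a continuous image of $\N^\N$. For (b), an analytic subset of a Polish space $X$ is either contained in a $\sigma$-compact subset of $X$, or contains a copy of $\N^\N$ that is closed in $X$ (\cite[Corollary 21.23]{Kec}). Compact subsets of $\mathbb I$ are nowhere dense, so the second case applies to our set. Inside the closed copy of $\N^\N$, take a set witnessing the definition of $\bb$.
\end{proof}

Each of the following four combinations holds, together with $\cc=\aleph_2$, in a forcing extension of $L$ (\cite[\S11]{Bla}).
\begin{equation}\label{table}
\begin{array}{c|cccc}
&\text{random}&\text{Laver}&\text{Cohen}&\text{Martin's axiom}\\ \hline
\non&\aleph_1&\aleph_1&\aleph_2&\aleph_2\\
\bb&\aleph_1&\aleph_2&\aleph_1&\aleph_2
\end{array}
\end{equation}

\section{Main results I: compactness as comprehension}
We prove items (a) and (b) of Theorem~\ref{A}. All implications pass through the following principle.

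\begin{defi}
A \emph{diagonaliser} for $Y:\N^\N\to\N$ is a functional $\Gamma:(\N^\N)^\N\to\N^\N$ such that $Y(\Gamma(\vec f))\neq Y(f_k)$ for all sequences $\vec f=(f_k)_{k\in\N}$ and all $k$. The principle $\ND$ says that no $Y$ has a diagonaliser.
\end{defi}

\subsection{Consequences of \ax{ND}}
The arguments for $\HBU$ and $\BCT$ below adapt the transfinite constructions of Borel (\cite{Bor}) and of \cite[Theorem 6.5]{NSopen}.

\begin{lem}\label{from}
$\ACAo+\ND$ proves $\HBU$ and $\BCT$. With the Suslin functional it proves $\LIND$, and with $\QFAC^{1,1}$ it proves $\BOOT$.
\end{lem}
\begin{proof}
Let $(J_m)_{m\in\N}$ list the open intervals with rational endpoints. We regard every $f\in\N^\N$ as a code of a real $x_f\in[0,1]$. In each case we assume that the conclusion fails and produce a diagonaliser.

\smallskip

First of all, let $\Psi$ refute $\HBU$. Let $Y(f)$ be the least $m$ with $x_f\in J_m\subseteq I^\Psi_{x_f}$. Given $\vec f$, let $\Gamma(\vec f)$ code the supremum of $0$ and those rationals $q\in[0,1]$ for which finitely many of the intervals $J_{Y(f_k)}$ cover $[0,q]$. No finitely many of them cover $[0,1]$, so this supremum lies in none of them. It does lie in $J_{Y(\Gamma(\vec f))}$, and hence $\Gamma$ is a diagonaliser for $Y$.

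\smallskip

Secondly, let $(O_n)_{n\in\N}$ refute $\BCT$ and put $C_n:=[0,1]\setminus O_n$. Define $Y(\langle n,m\rangle*f)$ to be $\langle n,m\rangle+1$ if $x_f\in C_n\cap J_m$, and $0$ otherwise. Consider a sequence with terms $\langle n_k,m_k\rangle*f_k$. Call $m$ \emph{free for} $n$ if no $x_{f_k}$ lies in $C_n\cap J_m$, and let $U_n$ be the union of the $J_m$ with $m$ free for $n$. Then $O_n\subseteq U_n$, so the $U_n$ are coded open sets that are dense in $[0,1]$. The usual nested interval construction gives, uniformly, an $f$ with $x_f\in\bigcap_nU_n$. Take the least $n$ with $x_f\in C_n$, and the least $m$ free for $n$ with $x_f\in J_m$. Output $\langle n,m\rangle*f$. Its $Y$-value is $\langle n,m\rangle+1$, which no term of the sequence takes because $m$ is free for $n$.

\smallskip

Thirdly, let $G$ refute $\LIND$ and put $Y(f):=\overline fG(f)$. Given $\vec f$, the tree of finite sequences extending no $Y(f_k)$ has a path. Let $\Gamma(\vec f)$ be the leftmost one.

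\smallskip

Finally, let $Z$ refute $\BOOT$. Define $Y(\langle n\rangle*f)$ to be $n+1$ if $Z(f,n)=0$, and $0$ otherwise. If some $\vec f$ exhausted the range of $Y$, then $\{n:(\exists k)(Y(f_k)=n+1)\}$ would be the set required by $\BOOT$. Hence $(\forall\vec f)(\exists h)(\forall k)(Y(h)\neq Y(f_k))$, and $\QFAC^{1,1}$ yields a diagonaliser.
\end{proof}

\subsection{Reversals}
The next lemma uses the chains from Zermelo's proof of the well-ordering theorem (\cite{Zer}). The idea of recognising the stages of an induction with the Suslin functional, and then applying compactness, is Normann's (\cite{Nor}).

\begin{lem}[$\PCAo{1}$]\label{runs}
If $\ND$ fails, there are a set $A\subseteq2^\N$, a functional $\nu:2^\N\to\N$ injective on $A$, and a functional $\Delta$ that maps every sequence in $2^\N$ to an element of $A$ not occurring in that sequence.
\end{lem}
\begin{proof}
Let $\Gamma$ be a diagonaliser for $Y$. Consider triples $c=(W,<_W,\vec f)$ where $<_W$ is a linear order on $W\subseteq\N$ and $f_n=00\dots$ for $n\notin W$. Each triple has exactly one code in $2^\N$, with which we identify it. Put
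\[
\gamma(c):=\Gamma(\vec f)\qquad\text{and}\qquad\nu(c):=Y(\gamma(c)).
\]
For an initial segment $D$ of $W$, let $c|D$ be the restriction of $c$ to $D$, with $f_n$ replaced by $00\dots$ outside $D$. Write $c|n$ for the restriction to $\{m:m<_Wn\}$. Call $c$ a \emph{run} if $<_W$ is a well-order and
\[
(\forall n\in W)\big[f_n=\gamma(c|n)\wedge n=\nu(c|n)\big].
\]
The set $A$ of runs exists thanks to the Suslin functional. In a run we have $Y(f_n)=n$ for $n\in W$, so $\nu(c)\notin W$. Placing $\nu(c)$ on top of $W$, with label $\gamma(c)$, therefore gives a longer run $c^+$.

\smallskip

Of any two runs $c,c'$, one is an initial segment of the other. Indeed, the set $D:=\{n\in W\cap W':c|n=c'|n\}$ is arithmetical in $c,c'$. It is an initial segment of both orders, and $c|D=c'|D$. Suppose that $D\neq W$ and $D\neq W'$, and let $n,n'$ be least outside $D$ in the respective orders. Then $c|n=c'|n'$, so $n=\nu(c|n)=n'$ and $n\in D$, a contradiction.

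\smallskip

If $c$ is a proper initial segment of $c'$, then $\nu(c)\in W'$ and $\nu(c')\notin W'$. Hence $\nu$ is injective on $A$. Given a sequence in $2^\N$, the union $c$ of those of its terms that are runs is again a (possibly empty) run. Let $\Delta$ return $c^+$, which properly extends every run in the sequence.
\end{proof}

\begin{lem}[$\PCAo{1}$]\label{to}
Each of $\HBU$, $\LIND$, and $\cocode$ implies $\ND$. Moreover, $\BOOT$ implies $\cocode$.
\end{lem}
\begin{proof}
Assume $\neg\ND$ and take $A,\nu,\Delta$ from Lemma~\ref{runs}. These refute $\cocode$ at once.

\smallskip

To refute $\HBU_C$, view $z\in2^\N$ as the sequence of its columns $z_n:=\lambda k.z(\langle n,k\rangle)$. Put $c_z:=\Delta((z_n)_{n\in\N})$ and $n_z:=\nu(c_z)$. Since $c_z\neq z_{n_z}$, there is a least $k_z$ with $c_z(k_z)\neq z(\langle n_z,k_z\rangle)$. Define $G(z):=\langle n_z,k_z\rangle+1$. Given $z^0,\dots,z^m$, let $w\in2^\N$ have $c_{z^j}$ as its column number $n_{z^j}$ for each $j\leq m$, and zeros elsewhere. This is consistent because $\nu$ is injective on $A$. Now $w$ differs from $z^j$ at $\langle n_{z^j},k_{z^j}\rangle$, so $w$ lies in none of the sets $[\overline{z^j}G(z^j)]$.

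\smallskip

Next, $\LIND$ implies $\HBU_C$. Extend $G:2^\N\to\N$ to $\N^\N$ so that $\overline fG(f)$ is non-binary whenever $f$ is. The binary members of a countable sub-cover then cover $2^\N$, and weak K\"onig's lemma gives a finite sub-cover.

\smallskip

Finally, if $\nu$ is injective on $A\subseteq 2^\N$, then $\BOOT$ provides the set of all $\langle n,k\rangle$ such that $(\exists x\in A)(\nu(x)=n\wedge x(k)=1)$. Every element of $A$ is a column of this set.
\end{proof}

Lemmas~\ref{from} and~\ref{to} prove items (a) and (b) of Theorem~\ref{A}. We record two consequences. The first says that the Cousin lemma lifts every level of the comprehension scale to the next one.

\begin{cor}
For $k\geq1$, the system $\PCAo{k}+\QFAC^{1,1}+\HBU$ proves $\PCA{k+1}$.
\end{cor}
\begin{proof}
Apply $\BOOT$ to a $\Pi^1_k$-formula, which $S^2_k$ makes quantifier-free.
\end{proof}

Let $\CH$ be the continuum hypothesis in Sierpi\'nski's form: there is $E:2^\N\to(2^\N)^\N$ such that for all $x,y\in2^\N$, either $x$ occurs in $E(y)$ or $y$ occurs in $E(x)$.

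\begin{cor}\label{ch}
$\PCAo{1}+\CH$ proves $\NIN\leftrightarrow\HBU$.
\end{cor}
\begin{proof}
Only the forward direction is needed. If $\HBU$ fails, so does $\ND$; take $A,\nu,\Delta$ from Lemma~\ref{runs}. For $x\in2^\N$, the point $a_x:=\Delta(E(x))\in A$ does not occur in $E(x)$. Hence $x$ occurs in $E(a_x)$, say first at position $k_x$. The map $x\mapsto\langle\nu(a_x),k_x\rangle$ is injective.
\end{proof}

\section{Main results II: the models}
We prove Theorems~\ref{C} and~\ref{B}, and item (c) of Theorem~\ref{A}. The reals of $\TT_\kappa$ form an increasing union of levels of size $\kappa$. A functional may inspect a whole level at once. However, the levels are labelled injectively by natural numbers, and the set of labels is not in the model.

\subsection{A union of small levels}
Fix an infinite cardinal $\kappa<\cc$, and call a set \emph{small} if it has size at most $\kappa$. Let $H$ be the set of all sets of hereditary size at most $\cc$, let $\lhd$ well-order $H$, and put $\HH:=(H,\in,\lhd)$. By the L\"owenheim-Skolem theorem, choose $M_\alpha\prec\HH$ of size $\kappa$, for $\alpha<\omega_1$, such that
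\[
\kappa\cup\{\kappa\}\subseteq M_\alpha\qquad\text{and}\qquad(M_\beta)_{\beta<\alpha}\in M_\alpha.
\]
Every small element of $M_\alpha$ is a subset of $M_\alpha$. Hence $\alpha+1\subseteq M_\alpha$, and $M_\beta$ is both an element and a subset of $M_\alpha$ for $\beta<\alpha$. The \emph{level} $\ell(a)$ of $a\in H$ is the least $\alpha$ with $a\in M_\alpha$, and $\omega_1$ if there is none. Let $<^*$ well-order $H$ first by level and then by $\lhd$.

There are injections $e_\alpha:\alpha\to\N$, for $\alpha<\omega_1$, such that $e_\delta\rs\alpha$ and $e_\alpha$ differ only finitely whenever $\alpha<\delta$ (\cite[proof of Theorem II.5.9]{Kun}). Take the $\lhd$-least such sequence. It lies in $M_0$, so
\begin{equation}\label{coh}
e_\delta\rs(\alpha+1)\in M_\alpha\qquad\text{for all }\alpha<\delta<\omega_1.
\end{equation}
Let $\lambda$ be a regular cardinal with $\mathcal P(H)\in H(\lambda)$, where $H(\lambda)$ consists of the sets of hereditary size less than $\lambda$. The next lemma is a case of Hutchinson's theorem on elementary extensions (\cite{Hut}); we include a proof.

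\begin{lem}
There is an $\omega$-model $\NN$ of the theory of $(H(\lambda),\in)$, with constants for $\kappa$, $\HH$, and $(M_\alpha)_{\alpha<\omega_1}$, and a non-empty proper initial segment $I$ of $\omega_1^\NN$ such that $I$ has no greatest element and $\omega_1^\NN\setminus I$ has no least element.
\end{lem}
\begin{proof}
Let $N_0$ be a countable transitive model of this theory. Let $U$ be generic over $N_0$ for the uncountable subsets of $\omega_1$ in the sense of $N_0$, ordered by inclusion. Then $U$ is an ultrafilter on the subsets of $\omega_1^{N_0}$ in $N_0$. Let $\NN$ be the ultrapower of $N_0$ by $U$, formed with the functions in $N_0$. \L o\'s's theorem holds because $H(\lambda)$ is closed under $\omega_1$-sequences.

By genericity, a function with countable range is constant on a set in $U$. Thus $\NN$ is an $\omega$-model, and the classes of constant functions form an initial segment $I$ of $\omega_1^\NN$ without greatest element. The class of the identity lies above $I$.

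Now argue in $N_0$, with $f:\omega_1\to\omega_1$ and an uncountable $A\subseteq\omega_1$. If $f[A]$ is countable, then $f$ is constant on an uncountable subset of $A$. Otherwise, list $f[A]$ increasingly as $(\gamma_\xi)_{\xi<\omega_1}$, pick $a_\xi\in A$ with $f(a_\xi)=\gamma_{\xi+1}$, and put $f'(a_\xi):=\gamma_\xi$. On the uncountable set of the $a_\xi$, the function $f'$ is injective and smaller than $f$. By genericity, if $[f]\notin I$, there is therefore $[f']<[f]$ with $[f']\notin I$.
\end{proof}

From now on $H$, $M_\alpha$, $\ell$, $[0,1]$, and so on denote the objects of $\NN$. We identify an element of $\NN$ with the collection of its members in $\NN$, and call such collections \emph{internal}. The supremum of an internal subset of $I$ is at most every element of $\omega_1^\NN\setminus I$, so it lies in $I$. In other words,
\begin{equation}\label{spill}
\text{every internal subset of $I$ is bounded in $I$.}
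\end{equation}
Fix $\delta\in\omega_1^\NN\setminus I$ and put $g:=e_\delta$. By \eqref{spill}, $I$ is not internal. Since $g$ is an internal injection,
\begin{equation}\label{ext}
\text{the set $g[I]\subseteq\N$ is not internal.}
\end{equation}
Finally, put $P:=\bigcup_{i\in I}M_i$. As the union of an elementary chain, $P$ is an elementary substructure of $\HH$. It is also an initial segment of $<^*$. The word \emph{definable} will mean definable in $\HH$ with parameters from $P$; partial definitions are completed by the value $0$.

\begin{defi}
A function $f:P^n\to P$ is \emph{tame} if it is the restriction of an internal function $\hat f:H^n\to H$ such that $\hat f\rs M_i^n\in P$ for all $i\in I$.
\end{defi}

\begin{lem}\label{tame}\
\begin{enumerate}
\item[(a)] Definable functions are tame, and so is
\[
\chi(a):=\big\langle(M_j)_{j\leq\ell(a)},\ g\rs(\ell(a)+1)\big\rangle.
\]
\item[(b)] Compositions of tame functions are tame.
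\item[(c)] If $f:P^2\to P$ is tame, so is the function sending $(a,s)$ to $f(a,\cdot)\rs s$ for small $s$, and to $0$ for other $s$.
\item[(d)] Let $f:P^2\to P$ be tame with $(\forall a\in P)(\exists b\in P)(f(a,b)=0)$. Then every $a\in P$ has a $<^*$-least such $b=:h(a)$, and $h$ is tame.
\end{enumerate}
\end{lem}
\begin{proof}
Each function has an evident internal extension. Its restriction to a power of $M_i$ is a small subset of $H$, hence an element of $H$. It suffices to show that this element is definable.

For a definable function, it is definable from $M_i$ and the given parameters. For $\chi$, it is definable from $(M_j)_{j\leq i}$ and $g\rs(i+1)$, which lie in $P$ by \eqref{coh}.

For (b), the restrictions of the inner functions to $M_i^n$ are small elements of some $M_j$ with $j\in I$. Their values therefore lie in $M_j$. Now use the restriction of the outer function to the appropriate power of $M_j$.

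For (c), a small $s\in M_i$ is a subset of $M_i$, so $f\rs M_i^2$ suffices as a parameter.

For (d), let $\hat h(a)$ be the $<^*$-least $b\in H$ with $\hat f(a,b)=0$, if there is one. For $a\in P$ it lies in $P$, because $P$ is an initial segment of $<^*$. By \eqref{spill}, the internal set $\{\ell(\hat h(a)):a\in M_i\}$ is bounded by some $j\in I$ with $j\geq i$. Then $h\rs M_i$ is definable from $M_i$, $f\rs M_j^2$, and $(M_\beta)_{\beta\leq j}$.
\end{proof}

\subsection{The type structure}
Call a class $\CC$ of tame functions \emph{adequate} if it contains the definable functions, is closed under composition, and contains $a\mapsto f(a,\cdot)\rs\N$ for every binary $f\in\CC$. By Lemma~\ref{tame}, the class of all tame functions is adequate. We extend an adequate class to all finite types in the manner of the generalised Banach-Mazur functionals (\cite{Mul}).

A \emph{space} is a set $X$ with a family of maps $P\to X$, called \emph{plots}, which contains the constant maps and is closed under precomposition with unary members of $\CC$. A \emph{morphism} $X\to Y$ is a map whose composition with each plot of $X$ is a plot of $Y$. The plots of $X\times Y$ are the pairs of plots. The space $Y^X$ consists of the morphisms $X\to Y$. A map $p:P\to Y^X$ is a plot if
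\[
t\mapsto p(h(t))(q(t))
\]
is a plot of $Y$ for all unary $h\in\CC$ and all plots $q$ of $X$. It is immediate from these definitions that evaluation is a morphism, and that $\Phi:Z\times X\to Y$ is a morphism if and only if $z\mapsto\Phi(z,\cdot)$ is a morphism $Z\to Y^X$. Thus the spaces form a cartesian closed category, and $\lambda$-terms built from morphisms define morphisms.

Any subset of $P$ is a space, whose plots are the unary members of $\CC$ with values in that subset. The morphisms $P\to X$ are exactly the plots of $X$. As pairing is definable, the morphisms $P^n\to P$ are exactly the $n$-ary members of $\CC$. We define the type structure $\TT(\CC)$ by
\[
\TT(\CC)_0:=\N\subseteq P\qquad\text{and}\qquad\TT(\CC)_{\sigma\to\tau}:=\TT(\CC)_\tau^{\TT(\CC)_\sigma}.
\]

\begin{lem}\label{model}
For adequate $\CC$, the structure $\TT(\CC)$ is an $\omega$-model of $\Zo+\IND$. Its type one objects are the elements of $B:=P\cap\N^\N$. Its functionals with arguments and values of types zero and one are the restrictions of members of $\CC$ with such values.
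\end{lem}
\begin{proof}
Both $\N$ and $B$ are retracts of $P$ via definable maps. Evaluation $B\times\N\to\N$ is definable, so the inclusion $B\to\TT(\CC)_1$ is a morphism. Conversely, if $p$ is a plot of $\TT(\CC)_1$, then $(t,n)\mapsto p(t)(n)$ extends to a member of $\CC$, so $p$ is a plot of $B$ by adequacy. Taking $p$ constant shows that the two sets coincide. Hence $\TT(\CC)_1=B$ as spaces, and the description of the functionals follows.

The combinators exist by cartesian closure. Extensionality holds since the objects are functions, and $\IND$ holds since $\N$ is standard. The arithmetical operations, $\mathbf R_0$, $\mu^2$, and each $S^2_k$ are definable, and they satisfy their axioms on $B$ because $P\prec\HH$. Finally, $\mu^2$ yields $\QFAC^{1,0}$.
\end{proof}

One passes between a real and its codes by definable maps. So the functions on $[0,1]$ in $\TT(\CC)$ are the restrictions to $[0,1]\cap P$ of the members of $\CC$ with suitable values.

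\subsection{Choice in all finite types}
Let $\CC$ be the class of all tame functions, and put $\TT_\kappa:=\TT(\CC)$.

\begin{thm}\label{choice}
$\TT_\kappa$ satisfies $\QFAC$, and is therefore a model of $\ZAC$.
\end{thm}

Lemma~\ref{tame}(d) lets us search through $P$, so we reduce searches in higher types to searches in $P$. This takes a continuity lemma, proved by the argument of Mazur and Grilliot, and an analogue of the Kleene-Kreisel density theorem (see \cite{LN} for the classical versions). Put $P_0:=P$ and $P_{n+1}:=P^{P_n}$. Let $\one_s\in P_1$ be the characteristic function of $s\in P$, and let $\one\in P_1$ be constantly $1$.

\begin{lem}[Continuity]\label{cont}
For every morphism $\Phi:P_1\to\N$ there is $i\in I$ with $\Phi(\one_{M_i})=\Phi(\one)$.
\end{lem}
\begin{proof}
For $n\in\N$ and $b\in P$, put $D_n(b):=0$ if $g(j)=n$ for some $j<\ell(b)$, and $D_n(b):=1$ otherwise. This is definable from $n$ and $\chi(b)$, so $n\mapsto D_n$ is a morphism $\N\to P_1$. We have $D_{g(i)}=\one_{M_i}$ for $i\in I$, and $D_n=\one$ for $n\notin g[I]$. If the lemma failed, then $g[I]=\{n:\Phi(D_n)\neq\Phi(\one)\}$. But $n\mapsto\Phi(D_n)$ is a type one object of $\TT_\kappa$ and hence internal. This contradicts \eqref{ext}.
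\end{proof}

Call a morphism $d:P\to X$ \emph{dense} if $\Phi\circ d$ has the same range as $\Phi$ for every morphism $\Phi:X\to\N$.

\begin{lem}[Density]\label{dense}
For every finite type $\tau$ there is a dense morphism $P\to\TT(\CC)_\tau$.
\end{lem}
\begin{proof}
First of all, every $\TT(\CC)_\tau$ is a retract of some $P_n$. Indeed, $\N$ is a retract of $P_0$, and $P_0$ is a retract of $P_1$ via constant functions. Since $X\mapsto P^X$ preserves retracts, $P_n$ is a retract of $P_{n+1}$. By pairing values, $P_n\times P_n$ is a retract of $P_n$. If $X$ and $Y$ are retracts of $P_{n+1}$, then $Y^X$ is a retract of $P^{P_{n+1}\times P_n}$, and hence of $P_{n+2}$. A dense morphism followed by a retraction is dense, so it suffices to treat the spaces $P_n$.

\smallskip

Secondly, for $D\in P_1$ define truncations $\rho^n_D:P_{n+1}\to P_{n+1}$ by
\[
\rho^0_D(x)(b):=\begin{cases}x(b)&\text{if }D(b)=1,\\0&\text{otherwise,}\end{cases}
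\qquad\quad\rho^{n+1}_D(x):=x\circ\rho^n_D.
\]
These are morphisms jointly in $D$ and $x$, and $\rho^n_\one$ is the identity. For $s\in P$ we also define $u^n_s:P_{n+1}\to P_n$ and $v^n_s:P_n\to P_{n+1}$. Let $u^0_s(x)$ be $x\rs s$ if $s$ is small, and $0$ otherwise. Let $v^0_s(c)(b)$ be $c(b)$ if $c$ is a function with $b$ in its domain, and $0$ otherwise. Then put
\[
u^{n+1}_s(x):=x\circ v^n_s\qquad\text{and}\qquad v^{n+1}_s(y):=y\circ u^n_s.
\]
These are morphisms jointly in $s$ and the argument; for $u^0$ this is Lemma~\ref{tame}(c). By induction on $n$, we have $v^n_s\circ u^n_s=\rho^n_{\one_s}$ for small $s$.

\smallskip

Finally, define $d_n:P\to P_n$ by $d_0(b):=b$ and $d_{n+1}(\langle s,b\rangle):=v^n_s(d_n(b))$, treating elements that are not pairs as $\langle0,0\rangle$. Clearly $d_0$ is dense. Suppose that $d_n$ is dense, let $\Phi:P_{n+1}\to\N$ be a morphism, and let $x\in P_{n+1}$. Lemma~\ref{cont}, applied to $D\mapsto\Phi(\rho^n_D(x))$, gives $s=M_i$ with
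\[
\Phi(x)=\Phi(v^n_s(u^n_s(x))).
\]
Applying the density of $d_n$ to $\Phi\circ v^n_s$, we find $b\in P$ with $\Phi(x)=\Phi(v^n_s(d_n(b)))=\Phi(d_{n+1}(\langle s,b\rangle))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{choice}]
A quantifier-free formula $A(x^\sigma,y^\tau)$ with parameters is equivalent to $\Phi(x,y)=0$ for a morphism $\Phi$. Assume $(\forall x)(\exists y)(\Phi(x,y)=0)$, and let $d:P\to\TT(\CC)_\tau$ be dense. For every $x$ there is then $b\in P$ with $\Phi(x,d(b))=0$. Let $p$ be a plot of $\TT(\CC)_\sigma$. The function $(t,b)\mapsto\Phi(p(t),d(b))$ is tame, so Lemma~\ref{tame}(d) applies to it. Taking $p$ constant shows that each $x$ has a $<^*$-least such $b=:h(x)$. Taking $p$ arbitrary shows that $h\circ p$ is tame, so $h$ is a morphism. Hence $d\circ h$ is the required choice functional.
\end{proof}

\subsection{Compactness, measure, and category}
We now determine which principles hold in $\TT_\kappa$. Two observations are used repeatedly. Anything uniformly definable from $x$ and $\chi(x)$ is a tame function of $x$. Moreover, the restriction of a tame function to a small element of $P$ is again in $P$.

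\begin{proof}[Proof of Theorem~\ref{C}]
By Theorem~\ref{choice}, $\TT_\kappa$ is an $\omega$-model of $\ZAC$. The inequalities between $\kappa$ and $\aleph_1$, $\non$, $\bb$ have the same truth value in $\NN$ as in the universe.

\smallskip

\emph{The Cousin lemma.} Since $\kappa<\cc$, each $M_{i+1}$ contains an element of $\N^\N$ outside $M_i$. Hence
\[
g[I]=\{n:(\exists f\in B)(\exists j\leq\ell(f))(g(j)=n)\}.
\]
The condition following $(\exists f\in B)$ is tame in $f$ and $n$. By \eqref{ext}, $\BOOT$ fails in $\TT_\kappa$. By Theorem~\ref{A}(b), so does $\HBU$.

\smallskip

\emph{Uncountability.} Suppose $\kappa=\aleph_0$, and let $h_j$ be the $\lhd$-least injection $M_j\to\N$. Then $x\mapsto\langle g(\ell(x)),h_{\ell(x)}(x)\rangle$ is a tame injection $P\to\N$, so $\NIN$ fails.

Suppose $\kappa\geq\aleph_1$. Then $\NN$ believes that $M_0\cap[0,1]$ is uncountable. A function $Y:[0,1]\to\N$ of $\TT_\kappa$ is internal on this set, so it is not injective there.

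\smallskip

\emph{The Vitali principle.} Suppose $\kappa\geq\non$. Closing a small non-null set under rational translations gives a small $X\subseteq[0,1]$ of outer measure one. By elementarity we may take $X\in M_0$, so $X\subseteq M_0$. For $\Psi$ in $\TT_\kappa$, the restriction $\Psi\rs X$ is internal. In $\NN$, the open set $\bigcup_{x\in X}I^\Psi_x$ has full measure in $[0,1]$. So for any $\varepsilon>0$, finitely many of these intervals cover a part of $[0,1]$ of length greater than $1-\varepsilon$. Their centres lie in $P$, and $\WHBU$ follows.

Suppose $\kappa<\non$. For $j\in I$, let $U_j$ be the $\lhd$-least open set of measure less than $2^{-g(j)-2}$ that contains $M_j\cap[0,1]$. For $x\in[0,1]\cap P$, let $\Psi(x)$ be the largest $2^{-m}$ with $(x-2^{-m},x+2^{-m})\subseteq U_{\ell(x)}$, and put $\Psi:=1$ outside $[0,1]$. Then $\Psi$ is tame. Since $g$ is injective, a finite union of sets $U_j$ has measure less than $1/2$. So $\WHBU$ fails.

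\smallskip

\emph{The Baire category theorem.} Suppose $\kappa\geq\bb$. Let $(O_n)_{n\in\N}$ be a sequence of dense open sets in $\TT_\kappa$, and assume that their complements $C_n$ cover $[0,1]\cap P$. Let $E_n$ be the closure in $\NN$ of $C_n\cap\Q$. The sequence $(E_n)_{n\in\N}$ is in $P$. Each $E_n$ is nowhere dense, since every rational interval has a rational sub-interval disjoint from $C_n$. By Lemma~\ref{bfacts}(b) and elementarity, there is a small
\[
Z\subseteq\mathbb I\setminus\textstyle\bigcup_nE_n
\]
in $P$ which, in $\NN$, is not covered by countably many compact subsets of $\mathbb I$. We have $Z\subseteq P$, and the sequence $(Z\cap C_n)_{n\in\N}$ is internal.

For each $n$ and each closed rational interval $J$ disjoint from $E_n$, let $K_{n,J}$ be the closure of $Z\cap C_n\cap J$. This internal countable family of compact sets covers $Z$. Suppose that a rational $q$ lies in $K_{n,J}$. Then $q\in J$, so $q\notin E_n$ and thus $q\in O_n$. As $O_n$ is open in $\TT_\kappa$, some rational interval around $q$ misses $C_n$, contradicting $q\in K_{n,J}$. So every $K_{n,J}$ is contained in $\mathbb I$, contrary to the choice of $Z$. Hence $\BCT$ holds.

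Suppose $\kappa<\bb$. Working in $\NN$, define compact sets $K_{\alpha,m}$ by recursion on $\alpha<\omega_1$. The set
\[
G_\alpha:=\mathbb I\setminus\textstyle\bigcup_{\beta<\alpha}\bigcup_mK_{\beta,m}
\]
is $G_\delta$ and hence Polish. By Lemma~\ref{bfacts}(a), we may let $(K_{\alpha,m})_{m\in\N}$ be the $\lhd$-least sequence of compact subsets of $G_\alpha$ that covers $G_\alpha\cap M_\alpha$. Then $G_\alpha\cap M_\beta=\emptyset$ for $\beta<\alpha$, so all points of $K_{\alpha,m}$ have level at least $\alpha$. For $x\in[0,1]\cap P$, put
\[
x\in C_{n,m}\iff(\exists j\leq\ell(x))\big(g(j)=n\wedge x\in K_{j,m}\big).
\]
This relation is definable from $n,m,x$, and $\chi(x)$, so it is in $\TT_\kappa$. By the observation on levels, $C_{g(j),m}=K_{j,m}\cap P$ for $j\in I$, while $C_{n,m}=\emptyset$ for $n\notin g[I]$. Thus, in $\TT_\kappa$, each $C_{n,m}$ is closed and contains no rational, so its complement is open and dense. Together with the singletons of the rationals, these sets cover $[0,1]\cap P$. Hence $\BCT$ fails.
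\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
For (b), take $\kappa=\aleph_0$. If $(\exists F^2)\varphi(F)$ is true, then it holds in $\HH$ and has a witness $F\in M_0$. The restriction of $F$ to $B$ belongs to $\TT_\kappa$, and satisfies $\varphi$ there because $P\prec\HH$. So $\TT_{\aleph_0}$ satisfies $\ZAC+\neg\NIN$ and all true $\Sigma^2_1$-sentences.

For (c), the implications \eqref{diamond} are provable in $\PCAo{1}$ by Section~\ref{prelim} and Theorem~\ref{A}(a). Exactly six truth assignments satisfy them, and we show that each is consistent with $\ZAC$. The full type structure makes all four principles true, and $\TT_{\aleph_0}$ makes all four false. In the other four assignments $\NIN$ is true, $\HBU$ is false, and $\WHBU$ and $\BCT$ are arbitrary. By Theorem~\ref{C}, these are realised by $\TT_{\aleph_1}$, constructed in the four universes of \eqref{table}. The consistency of a recursive theory is an arithmetical statement, so it is absolute between the universe, $L$, and forcing extensions of $L$.

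Item (a) is the case of the random model.
\end{proof}

\subsection{The role of choice}
It remains to show that $\QFAC^{1,1}$ cannot be weakened to $\QFAC^{0,1}$ in Theorem~\ref{A}(b). We use a smaller adequate class.

\begin{proof}[Proof of Theorem~\ref{A}\textup{(c)}]
Take $\kappa=\aleph_0$. Call a tame $f:P^n\to P$ \emph{local} if, for all sufficiently large $i\in I$, it agrees on $M_i^n$ with a function definable in $\HH$ with parameters from $M_i$. A function definable with such parameters maps $M_i^n$ into $M_i$, and $\N\subseteq M_i$. Hence the class $\mathcal L$ of local functions is adequate, and $\TT(\mathcal L)$ satisfies $\Zo+\IND$ by Lemma~\ref{model}.

\smallskip

First of all, $\QFAC^{0,1}$ holds. The matrix of an instance is given by a tame function. Lemma~\ref{tame}(d) provides a tame choice function, whose restriction to $\N$ is an element of $P$. This sequence is definable from a parameter, so it belongs to $\TT(\mathcal L)$.

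\smallskip

Secondly, $\HBU$ holds. Given $\Psi$, choose $i\in I$ such that $\Psi$ agrees on $M_i$ with some $\Psi'$ definable with parameters from $M_i$. By elementarity, $\Psi'$ takes positive real values on all of $[0,1]$. The Heine-Borel theorem holds in $\HH$, so by elementarity again there is a finite sub-cover for $\Psi'$ with centres in $M_i$. At these centres $\Psi=\Psi'$.

\smallskip

Finally, $\cocode$ fails. Let $r_\alpha$ be the $\lhd$-least element of $2^\N$ outside $\bigcup_{\beta<\alpha}M_\beta$. Then $(r_\beta)_{\beta\leq\alpha}\in M_\alpha$ and $\ell(r_\alpha)=\alpha$. Put $\nu(x):=g(\ell(x))+1$ if $x=r_{\ell(x)}$, and $\nu(x):=0$ otherwise. This function is tame. On $M_i$ it is definable from $(r_j)_{j\leq i}$ and $g\rs(i+1)$, which lie in $M_i$ by \eqref{coh}. So $\nu$ is local. It is injective on the set $\{x:\nu(x)>0\}=\{r_i:i\in I\}$. But the terms of any sequence in $\TT(\mathcal L)$ lie in a single $M_i$, so the sequence misses $r_{i+1}$. By Lemma~\ref{to}, $\BOOT$ fails as well.
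\end{proof}

We finish with the limits of the above results.

\begin{rem}
First of all, the base theory for $\HBU\leftrightarrow\LIND$ cannot be weakened to $\ACAo$. Take an $\omega$-model of $\ax{ATR}_0$ in which $\PCA{1}$ fails, and extend it to Hunter's term model of $\ACAo$, whose type two objects are arithmetical (\cite[Theorem 2.5]{Hun}). There $\HBU$ holds, since $\ax{ATR}_0$ with $\Delta^1_2$-induction proves the Cousin lemma for Borel functions (\cite[\S3]{BDG}). On the other hand, $\ACAo+\LIND$ proves $\PCA{1}$ (\cite[\S4]{NS}). We do not know whether $\ACAo+\QFAC^{1,1}+\HBU$ proves $\BOOT$, that is, whether the Suslin functional is needed in Theorem~\ref{A}(b).

Secondly, our results concern provability. In contrast to the type structures of \cite{NS,NSAC}, the models $\TT_\kappa$ are not claimed to be closed under Kleene's schemes S1-S9.
\end{rem}

\end{document}
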